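# Existence of three-dimensional plasma–vacuum interfaces with Maxwell's equations in the vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local well-posedness, for smooth data, of the nonlinear three-dimensional free boundary problem that couples ideal compressible MHD, Newtonian or relativistic, to the vacuum Maxwell equations. With surface tension, no stability or smallness condition is needed. Without surface tension we assume an explicit pointwise condition on the fields, and under this condition we also justify the zero surface tension limit. For Newtonian MHD the condition is sharp in the nonrelativistic limit.

## 1. Introduction

### 1.1 The problem

The plasma occupies $\{x_1>\varphi(t,x')\}$ and the vacuum $\{x_1<\varphi(t,x')\}$, where $x'=(x_2,x_3)\in\mathbb R^2$. The speed of light is $1/\varepsilon$. For the plasma velocity $v$ put
$$\nu=\varepsilon v,\qquad \gamma=(1-|\nu|^2)^{-1/2},\qquad M=(1-|\nu|^2)I+\nu\otimes\nu .$$
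Let $\mathfrak e(\rho,S)$ be a smooth energy density and $p=\rho\mathfrak e_\rho-\mathfrak e$ the pressure. In the plasma,
$$\begin{gathered}
\partial_t(\gamma_+\rho)+\operatorname{div}(\gamma_+\rho v)=0,\quad \partial_tS+v\cdot\nabla S=0,\quad \partial_tH=\operatorname{curl}(v\times H),\quad \operatorname{div}H=0,\\
\partial_t\mathfrak m+\partial_j(v_j\mathfrak m)-(H\cdot\nabla)(M_+H)+\nabla q=0,\qquad q=p+\tfrac12M_+H\cdot H .
\end{gathered}\tag{1.1}$$
We treat two models.

- **(N)** Newtonian MHD: $\gamma_+=1$, $M_+=I$, $\mathfrak m=\rho v$.
- **(R)** Relativistic MHD: $\gamma_+=\gamma$, $M_+=M$, $\mathfrak m=\varepsilon^2[(\mathfrak e+p)\gamma^2v+|H|^2v-(v\cdot H)H]$. Here $\mathfrak e$ includes the rest energy.

A plasma state is *admissible* if $\rho>0$, $p_\rho>0$, $|\nu|<1$ and, in (R), $p_\rho<\mathfrak e_\rho$. In the vacuum,
$$\varepsilon\partial_th+\operatorname{curl}E=0,\qquad \varepsilon\partial_tE-\operatorname{curl}h=0,\qquad \operatorname{div}h=\operatorname{div}E=0. \tag{1.2}$$
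On the interface, with $n$ the unit normal pointing into the plasma,
$$\begin{gathered}
\partial_t\varphi=v_1-v'\cdot\nabla'\varphi,\qquad H\cdot n=h\cdot n=0,\qquad n\times(E+\nu\times h)=0,\\
q-\tfrac12(|h|^2-|E|^2)=\mathfrak s\mathcal H,\qquad \mathcal H=\operatorname{div}'\big(\nabla'\varphi/\sqrt{1+|\nabla'\varphi|^2}\big).
\end{gathered}\tag{1.3}$$
The constant $\mathfrak s\ge0$ is the surface tension. For smooth solutions, (N) is the MHD–Maxwell problem of [3, 10, 20], and (R) with $\mathfrak s=0$ is the problem of [17, 18].

Fix a *planar equilibrium*, that is, an admissible constant solution with $\varphi=0$. We mark it by bars. Data and solutions are called *smooth* if, in the variables $(x_1-\varphi,x')$, they differ from it by functions in $H^\infty=\bigcap_mH^m$. Smooth admissible data are *compatible* if some smooth functions with these initial values satisfy (1.1)–(1.3) to infinite order at $t=0$. These are the usual constraints and compatibility conditions. They are necessary for a smooth solution to exist.

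### 1.2 Previous results

If the displacement current is neglected, (1.2) becomes an elliptic system for $h$. That nonlinear problem was solved by Secchi and Trakhinin [16] when $H\times h\ne0$, and by Trakhinin and Wang [21] with surface tension.

With Maxwell's equations, the three-dimensional results known to us are all linear.

- Trakhinin [18] for (R), and Mandrik–Trakhinin [10] and Catania–D'Abbicco–Secchi [3] for (N), proved a priori estimates for non-collinear magnetic fields and a small electric field. The paper [10] also proves linear existence when the plasma expands everywhere, and gives examples of violent instability.
- For (N) with $\mathfrak s>0$, Trakhinin [20] proved an $H^1$ a priori estimate without any stability condition. He left open both linear and nonlinear existence. He also lists as open a necessary and sufficient condition on the electric field when $\mathfrak s=0$. That condition was known only for incompressible plasma [19]; see also [11].
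- For (R), Secchi, Trakhinin and Wang [17] recently proved tame a priori estimates in three dimensions under a quantitative sufficient condition, and nonlinear existence in two dimensions, where the normal electric field is absent. They state three-dimensional existence as an open problem.

### 1.3 New results

At a point of the interface, and for a tangent vector $k\neq0$, define
$$\mu=(E+\nu\times h)\cdot n,\qquad \tilde h=h+\gamma^2\mu\,n\times\nu,\qquad \lambda_-(k)=\gamma^2|M^{1/2}(n\times k)| .$$
Let $\lambda_+(k)=|k|$ in (N) and $\lambda_+=\lambda_-$ in (R). Our stability condition is that, for some $c_0>0$, at every point and for every $k$,
$$\Sigma(k):=\frac{(H\cdot k)^2}{\lambda_+(k)}+\frac{(\tilde h\cdot k)^2}{\lambda_-(k)}-\mu^2\lambda_-(k)\ \ge\ c_0|k|. \tag{S}$$
When $\nu=0$, positivity of $\Sigma$ means
$$|E|^2<E_*^2(H,h):=\tfrac12\Big(|H|^2+|h|^2-\sqrt{(|H|^2+|h|^2)^2-4|H\times h|^2}\Big). \tag{1.4}$$
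In (R), positivity of $\Sigma$ is exactly (1.4) for the rest-frame fields $H'=M^{1/2}H$, $h'=M^{1/2}\tilde h$, $E'=\mu M^{-1/2}n$. Indeed $\lambda_-\Sigma=(H'\cdot k')^2+(h'\cdot k')^2-|E'|^2|k'|^2$, where $k'$ is the component of $M^{-1/2}k$ orthogonal to $M^{-1/2}n$.

**Theorem 1.** *Consider (N) or (R), with any $\varepsilon>0$ and compatible data. Assume that either $\mathfrak s>0$, or (S) holds at $t=0$. Then (1.1)–(1.3) has a unique smooth solution on some interval $[0,T]$.*

*Moreover, there is an absolute integer $m_0$ with the following property. Let $\mathfrak D$ be a set of pairs (compatible data, $\mathfrak s\geq 0$) that is bounded in $H^{m_0}\times\mathbb R$, with plasma states in a fixed compact admissible set. Suppose that, for a fixed $c_0>0$, each pair satisfies $\mathfrak s\ge c_0$ or (S). Then one $T$ serves all of $\mathfrak D$, and the solution depends continuously on the data and on $\mathfrak s$ in the $H^\infty$ topology. In particular, the zero surface tension limit holds under (S).*

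**Theorem 2.** *Consider (N) with $\mathfrak s=0$ and a planar equilibrium independent of $\varepsilon$. The following holds for all sufficiently small $\varepsilon$.*

*(a) If $|\bar E|<E_*(\bar H,\bar h)$, the equilibrium satisfies (S). So Theorem 1 applies to all nearby compatible data.*

*(b) If $|\bar E|>E_*(\bar H,\bar h)$, the linearized problem is ill-posed. There are $\tau_*$ with $\operatorname{Re}\tau_*>0$ and $k\in\mathbb R^2$ such that, for every $j>0$, it has a solution that decays exponentially in $|x_1|$ and has interface $e^{j(\tau_*t+ik\cdot x')}$.*

Thus the threshold found in [19] for incompressible plasma is also the threshold for every compressible plasma. We do not claim that (S) is necessary at a fixed $\varepsilon$, and we do not treat equality in (1.4). We work with smooth data and do not optimize $m_0$.

### 1.4 Method

We use Lagrangian variables in the plasma [12] and a pulled-back vector potential in the vacuum. This removes all constraints from the iteration. We also use Alinhac's good unknowns [1], Chen's anisotropic spaces [4], and the cancellation of [18, 17], which turns the main boundary term into a time derivative. Three further steps make the proof close.

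1. A lifting of the normal displacement (Lemma 5) controls the remaining boundary terms, even at the $L^2$ level.
2. A microlocal version of the energy principle of [2] (Lemma 6) gives coercivity under (S).
3. The linear problem reduces to a scalar equation on the boundary. The energy inequality says that this equation is positive in every Sobolev norm, so Lions' lemma gives existence and regularity together.

## 2. A formulation without constraints

In Sections 2–6 we rescale $t$, $v$ and, in (N), $\rho$, so that $\varepsilon=1$. Let $\Omega^\pm=\{\pm y_1>0\}$ and $\Gamma=\{y_1=0\}$. Fix $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. Let $X_0(y)=y+\chi(y_1/L_0)\varphi(0,y')e_1$, with $L_0$ so large that $\det\nabla X_0\ge\frac12$. Put
$$X=X_0+t\bar v+\eta\ \text{ in }\Omega^+,\qquad X=X_0+t\bar v+\chi(y_1)\eta(t,0,y')\ \text{ in }\Omega^- .$$
In $\Omega^+$, $X$ is the flow map of the plasma. On both sides write $v=\partial_tX$, $J=\det\nabla X$ and $\nabla_x=(\nabla X)^{-T}\nabla$. By convexity, $|v|<1$ in $\Omega^-$ too. On $\Gamma$ let $N=\partial_2X\times\partial_3X=|N|n$.

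### 2.1 The plasma

The first line of (1.1) integrates to
$$\gamma_+\rho J=\rho_*(y),\qquad S=S_*(y),\qquad JH=Y:=b\cdot\nabla X .$$
Here $\rho_*$, $S_*$ and $b(y)$ are given by the data, $\operatorname{div}b=0$, and $b_1|_\Gamma=0$. Define
$$\ell(y;v,J,Y)=\ell^0-\frac{M_+Y\cdot Y}{2J},\qquad 
\ell^0=\begin{cases}\frac12\rho_*|v|^2-J\mathfrak e(\rho_*/J,S_*)&\text{(N)},\\ -J\mathfrak e(\rho_*/(\gamma J),S_*)&\text{(R)}.\end{cases}$$
Then $\ell_v=J\mathfrak m$, $\ell_J=q$ and $\ell_Y=-M_+H$. The momentum equation becomes
$$\mathcal P:=\partial_t\ell_v+b\cdot\nabla\ell_Y+J\nabla_xq=0 .$$

We have $\ell_{vv}>0$. In (R) this holds because $\ell^0_{vv}=\rho_*\gamma\mathfrak e_\rho\big(I+\gamma^2(1-p_\rho/\mathfrak e_\rho)v\otimes v\big)$, and because $-MY\cdot Y=|v\times Y|^2-|Y|^2$ is convex in $v$. The Hessian of $-\ell$ in $(J,Y)$ is the positive form
$$J^{-1}\rho p_\rho\,(\delta J)^2+J^{-1}M_+(\delta Y-H\delta J)\cdot(\delta Y-H\delta J). \tag{2.1}$$

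### 2.2 The vacuum

Let superscripts $(1)$ and $(2)$ denote the 1-form and the 2-form associated with a vector field. Equations (1.2) say that $h^{(2)}+E^{(1)}\wedge dt$ and $E^{(2)}-h^{(1)}\wedge dt$ are closed. Their pullbacks under $(t,y)\mapsto(t,X)$ are
$$F=\mathbf B^{(2)}+\mathbf E^{(1)}\wedge dt,\qquad F^*=\mathbf D^{(2)}-\mathbf H^{(1)}\wedge dt,$$
where
$$\mathbf D=J(\nabla X)^{-1}E,\quad \mathbf B=J(\nabla X)^{-1}h,\quad \mathbf E=(\nabla X)^T(E+v\times h),\quad \mathbf H=(\nabla X)^T(h-v\times E). \tag{2.2}$$
Eliminating $E$ and $h$ gives
$$\binom{\mathbf D}{\mathbf B}=\mathcal A_-\binom{\mathbf E}{\mathbf H},\qquad \mathcal A_-=\begin{pmatrix}K_-&-\beta\times\\ \beta\times&K_-\end{pmatrix}, \tag{2.3}$$
with $K_-=J(\nabla X)^{-1}M^{-1}(\nabla X)^{-T}$ and $\beta=\gamma^2(\nabla X)^Tv$. The symmetric matrix $\mathcal A_-$ is positive, since $\mathbf D\cdot\mathbf E+\mathbf B\cdot\mathbf H=J(|E|^2+|h|^2-2v\cdot(E\times h))$.

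The electromagnetic conditions in (1.3) read $\mathbf B_1=\mathbf E_2=\mathbf E_3=0$ on $\Gamma$. We solve them, together with $dF=0$, by setting
$$\mathbf E=\bar E+\bar v\times\bar h-\partial_tA,\qquad \mathbf B=\mathbf B|_{t=0}+\operatorname{curl}A,\qquad A_2=A_3=0\ \text{ on }\Gamma. \tag{2.4}$$
Then (2.2) defines $h,E,\mathbf D,\mathbf H$ in terms of $u=(\eta,A)$. The remaining equations are
$$\mathcal V:=\partial_t\mathbf D-\operatorname{curl}\mathbf H=0\ \text{ in }\Omega^-,\qquad \mathcal B:=q-q^--\mathfrak s\mathcal H=0\ \text{ on }\Gamma .$$
Here $q^-=\frac12(|h|^2-|E|^2)$ and $\mathcal H=n\cdot\Delta_XX$, where $\Delta_X$ is the Laplacian of the surface $X(t,\Gamma)$. Gauss's law follows from
$$\operatorname{div}\mathbf D=\int_0^t\operatorname{div}\mathcal V\,dt'. \tag{2.5}$$

For short times, $X(t,\cdot)$ is a small Lipschitz perturbation of $X_0$. So it is bijective, and $X(t,\Gamma)$ is a graph. Smooth solutions of (1.1)–(1.3) therefore correspond, for short times, to $H^\infty$ solutions of
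$$\mathcal F(u):=(\mathcal P,\mathcal V,\mathcal B)=0,\qquad A_2=A_3=0\text{ on }\Gamma,$$
with $u|_{t=0}=0$ and $\partial_tu|_{t=0}$ given by the data.

### 2.3 Linearization

Write $D\zeta=(\operatorname{div}\zeta,\,b\cdot\nabla\zeta)$. We consider the following problem for $\zeta$ in $\Omega^+$, $V=(\mathbf e,\mathbf h)$ in $\Omega^-$, and $\phi$ on $\Gamma$:
$$\begin{gathered}\partial_t\pi+\nabla\dot q+b\cdot\nabla r+C_1(\zeta,\partial_t\zeta,D\zeta)=f^+,\\ 
(\pi,\dot q,r)=\begin{pmatrix}\mathsf m&\mathsf g\\ \mathsf g^T&-\mathsf W\end{pmatrix}\binom{\partial_t\zeta}{D\zeta}+C_0\zeta,\end{gathered}\tag{La}$$
$$\partial_t\mathbf d-\operatorname{curl}\mathbf h=f^-,\qquad \partial_t\mathbf b+\operatorname{curl}\mathbf e=0,\qquad(\mathbf d,\mathbf b)=\mathcal A_-V, \tag{Lb}$$
$$\zeta_1=\phi,\qquad \mathbf e_i=\partial_i(\omega_0\phi)-\partial_t(\omega_i\phi)\quad(i=2,3)\quad\text{on }\Gamma, \tag{Lc}$$
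$$\dot q-\omega\cdot\mathbf j-\mathfrak s\operatorname{div}'(G\nabla'\phi)+\mathsf c\phi=g\quad\text{on }\Gamma . \tag{Ld}$$
Here $\omega=(\omega_0,\omega_2,\omega_3)$, $\mathbf j=(\mathbf d_1,-\mathbf h_3,\mathbf h_2)$, and $C_0,C_1$ are matrices. The matrix $\mathcal A_-$ has the form (2.3). The matrix $\mathsf W$ is that of the quadratic form
$$(s,z)\mapsto \mathsf a s^2+K_+^{-1}(z-sb)\cdot(z-sb),\qquad (s,z)\in\mathbb R\times\mathbb R^3. \tag{2.6}$$
The scalar $\mathsf a$ and the symmetric matrices $\mathsf m,K_\pm,\mathcal A_-,G$ are uniformly positive.

For $k=(0,k_2,k_3)$ put, on $\Gamma$,
$$\lambda^\pm=\big((K_\pm)_{11}K_\pm k\cdot k-(K_\pm k)_1^2\big)^{1/2},\qquad \varpi=\omega_3k_2-\omega_2k_3,\qquad \varsigma=(\beta\times k)_1,$$
$$\Sigma_L=\frac{(b\cdot k)^2}{\lambda^+}+\frac{(\varpi-\omega_0\varsigma)^2}{\lambda^-}-\omega_0^2\lambda^- .$$

**Lemma 3.** *Let $u$ be an admissible state satisfying (2.4), not necessarily a solution. Let $\dot u=(\xi,\dot A)$ be a variation with $\dot A_2=\dot A_3=0$ on $\Gamma$. Put $\zeta=J(\nabla X)^{-1}\xi$ in $\Omega^+$ and $\phi=\xi\cdot N$. In $\Omega^-$ put*
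$$z=(\nabla X)^{-1}\chi(y_1)\xi|_\Gamma,\quad a_0=-\mathbf E\cdot z,\quad a=\dot A-\mathbf B\times z,\quad \mathbf e=\nabla a_0-\partial_ta,\quad \mathbf b=\operatorname{curl}a,$$
*and define $\mathbf d,\mathbf h$ by $(\mathbf d,\mathbf b)=\mathcal A_-(\mathbf e,\mathbf h)$. Then $(\zeta,V,\phi)$ solves a problem (L), and*
$$\mathcal F'(u)\dot u=(f^+,f^-,g)+\big(0,\ \partial_t(z\operatorname{div}\mathbf D)+\operatorname{curl}(\mathcal V\times z),\ \xi\cdot\nabla_{\tan}\mathcal B\big), \tag{2.7}$$
*where $\nabla_{\tan}$ is the surface gradient. The coefficients are smooth functions of finitely many derivatives of $u$ and of the data. Also $\Sigma_L(k)=\Sigma(\hat k)/|N|$, where $\hat k$ is the tangential part of $(\nabla X)^{-T}k$.*

*Conversely, each solution of (L) vanishing for $t<0$ comes from exactly one such variation vanishing for $t<0$, namely*
$$\xi=J^{-1}\nabla X\,\zeta,\qquad \dot A=\mathbf B\times z+\int_0^t(\nabla a_0-\mathbf e)\,dt'. \tag{2.8}$$

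*Proof. Plasma.* Let $P=J^{-1}\nabla X$. Piola's identity gives $\delta J=\operatorname{div}\zeta$. Up to multiples of $\zeta$, we have $\delta v=P\partial_t\zeta$ and $\delta Y=P\,b\cdot\nabla\zeta$. Set $\pi=P^T\delta\ell_v$, $r=P^T\delta\ell_Y$ and $\dot q=\delta q-\xi\cdot\nabla_xq$. Since
$$\delta(J\nabla_xq)=J\nabla_x\dot q+\delta J\,\nabla_xq+J(\nabla_x^2q)\xi,$$
the expression $P^T\delta\mathcal P$ is the left side of (La). In (2.7), and from now on, we identify $f^+$ with the corresponding value $P^{-T}f^+$ of $\delta\mathcal P$. As $H=Pb$, formula (2.1) gives (2.6) with $K_+^{-1}=J^{-1}P^TM_+P$.

*Vacuum.* By Cartan's formula and $dF=0$,
$$\delta F-\mathcal L_zF=d(a^{(1)}+a_0dt)=\mathbf b^{(2)}+\mathbf e^{(1)}\wedge dt .$$
The forms $\delta F-\mathcal L_zF$ and $\delta F^*-\mathcal L_zF^*$ are the pullbacks of the variations $(\dot E,\dot h)$ at fixed $x$. So they obey (2.2)–(2.3), and the second one equals $\mathbf d^{(2)}-\mathbf h^{(1)}\wedge dt$. Apply $d$ and use $dF^*=\operatorname{div}\mathbf D\,dy+dt\wedge\mathcal V^{(2)}$. This gives the second component of (2.7).

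On $\Gamma$ we have $z_1=\phi/J$. Hence
$$(a_0,a_2,a_3)=\omega\phi,\qquad \omega=J^{-1}(-\mathbf E_1,-\mathbf B_3,\mathbf B_2),$$
which gives (Lc). Conversely, (Lb), (Lc) and (2.8) give $\operatorname{curl}a=\mathbf b$ and $\dot A_2=\dot A_3=0$ on $\Gamma$.

*Pressure balance.* By (2.2),
$$\omega\cdot\mathbf j=J^{-1}(\mathbf B\cdot\mathbf h-\mathbf E\cdot\mathbf d)=h\cdot\dot h-E\cdot\dot E=\delta q^--\xi\cdot\nabla_xq^- .$$
Also $\delta\mathcal H=(\Delta_X+|\mathrm{II}|^2)(\phi/|N|)+\xi\cdot\nabla_{\tan}\mathcal H$. The elliptic operator $\phi\mapsto\Delta_X(\phi/|N|)$ is symmetric for $dy'$. So it equals $\operatorname{div}'(G\nabla'\phi)$ plus a multiple of $\phi$. Splitting $\xi$ into normal and tangential parts gives the last component of (2.7).

*The symbol.* We have $(\lambda^\pm)^2=\det K_\pm\;K_\pm^{-1}(e_1\times k)\cdot(e_1\times k)$. Moreover $\nabla X(e_1\times k)=N\times\hat k$ and $\det M=\gamma^{-4}$. On the plasma side this gives $\lambda^+=J^2|N|\lambda_+(\hat k)$, and $b\cdot k=JH\cdot\hat k$. On the vacuum side,
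$$\lambda^-=|N|\lambda_-(\hat k),\qquad \omega_0=-\mu/|N|,\qquad \varpi-\omega_0\varsigma=J^{-1}(\mathbf B-\beta\times\mathbf E)\cdot k=\tilde h\cdot\hat k .\qquad\square$$

## 3. The linear problem with prescribed $\phi$

In Sections 3–5 the coefficients of (L) are arbitrary $C_b^\infty$ functions with the structure stated above. The field $b$ is independent of $t$ and $b_1|_\Gamma=0$. Coefficients on $\Gamma$ are extended independently of $y_1$. We assume
$$\mathfrak s\ge c_0,\qquad\text{or}\qquad \mathfrak s\ge0\ \text{ and }\ \Sigma_L\ge c_0|k|. \tag{H}$$
Unknowns and sources are called *smooth* if they are in $H^\infty$ for $t<T$ and vanish for $t$ near $-\infty$. If $T=\infty$, this is required for every finite $T$.

### 3.1 Norms

Let $\sigma=\tanh y_1$ and $(Z_0,Z_1,Z_2,Z_3)=(\partial_t,\sigma\partial_1,\partial_2,\partial_3)$. A multi-index $\alpha$ is *tangential* if $\alpha_1=0$. Let $\|\cdot\|$ be the spatial $L^2$ norm. For parameters $\Lambda\ge1$ and $\varkappa\ge0$ put
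$$|u|_m^2=\sum_{|\alpha|\le m}\Lambda^{2(m-|\alpha|)}\|Z^\alpha u(t)\|^2,\quad [u]_m^2=\sum_{2j\le m}|\partial_1^ju|_{m-2j}^2,\quad \|u\|_m^2=\int_{-\infty}^Te^{-2\varkappa t}[u]_m^2\,dt,$$
and $|u|_{-1}=0$. On $\Gamma$ we use only tangential derivatives. The trace satisfies $\|u|_\Gamma\|_m\lesssim\|u\|_{m+2}$.

The parameter $\Lambda$ will produce tame estimates. Fix $\bar m$, and suppose that every coefficient $c$, including $b$ and $b_1/\sigma$, satisfies
$$|Z^\alpha\partial_1^jc|\le\mathsf K\Lambda^{(|\alpha|+2j-r_0)_+}\qquad\text{for }|\alpha|+2j\le\bar m+r_0. \tag{3.1}$$
Here $r_0\ge10$ is an absolute integer, large enough for the symbolic calculus in Lemma 6. All norm indices below are at most $\bar m$.

Implicit constants depend on $\bar m$, $\mathsf K$, $c_0$, the positivity bounds, and an upper bound for $\mathfrak s$. They do not depend on $\Lambda$ or $T$. Time-integrated estimates hold for all $\varkappa$ large in terms of the same quantities, and their constants may depend on $\varkappa$.

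For fixed $m$ write $\mathcal Z^\alpha=\Lambda^{m-|\alpha|}Z^\alpha$ and $u_\alpha=\mathcal Z^\alpha u$. Let $c$ be a coefficient, or a derivative of one of order at most two. Leibniz' rule gives
$$|cu|_m\lesssim|u|_m,\qquad [cu]_m\lesssim[u]_m,\qquad \|[\mathcal Z^\alpha,c]u\|\lesssim|u|_{m-1}\quad(|\alpha|\le m). \tag{3.2}$$

### 3.2 Symmetric form

Put $w=\partial_t\zeta$, $\mathsf p=(\dot q,r)$ and $U=(w,\mathsf p,\zeta)$. From (La),
$$D\zeta=\mathsf W^{-1}(\mathsf g^Tw-\mathsf p)+C_2\zeta. \tag{3.3}$$
Hence $(\pi,-D\zeta,\zeta)=\mathcal A_+U+C_3\zeta$, where $\mathcal A_+$ is the positive symmetric matrix with
$$\mathcal A_+U\cdot U=\mathsf mw\cdot w+\mathsf W^{-1}(\mathsf g^Tw-\mathsf p)\cdot(\mathsf g^Tw-\mathsf p)+|\zeta|^2 .$$
For functions vanishing in the past, (3.3) is equivalent to its time derivative. So (La) is equivalent to
$$\mathcal A_+\partial_tU+(\nabla\dot q+b\cdot\nabla r,\ \operatorname{div}w,\ b\cdot\nabla w,\ 0)+CU=(f^+,0,0,0).$$
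This system and (Lb) both have the form
$$\mathcal A\partial_tU+\Pi\partial_1U+\sum_{j=1}^3\mathcal A_jZ_jU+CU=f, \tag{3.4}$$
with $\mathcal A>0$, $\mathcal A_j$ and $\Pi$ symmetric, and $\Pi$ constant. The form $\Pi U\cdot U$ equals $2\dot qw_1$ in the plasma and $2(\mathbf e\times\mathbf h)_1$ in the vacuum.

We use the following classical existence theorem for boundaries that are characteristic of constant multiplicity [13, 6, 15]. *If $U|_\Gamma$ is required to lie in a fixed subspace that is maximal nonnegative for the boundary form, then (3.4) has a unique smooth solution for each smooth $f$.* The subspaces $\{w_1=0\}$ and $\{\mathbf e_2=\mathbf e_3=0\}$ have this property.

**Lemma 4.** *For smooth $f^\pm$ and $\phi$, problem (La)–(Lc) has a unique smooth solution, and*
$$\|U\|_m+\|V\|_m\lesssim\|f^+\|_m+\|f^-\|_m+\|\phi\|_{m+2}.$$

*Proof.* Subtract $\chi(y_1)\phi e_1$ from $\zeta$, and subtract $\chi(y_1)$ times the right sides of (Lc) from $\mathbf e_2,\mathbf e_3$. This reduces the problem to $\phi=0$ and gives existence.

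Consider any smooth solution of (3.4) in $\Omega^\pm$. The commutator $[Z^\alpha,\partial_1]$ is a combination of operators $Z^{\alpha'}\partial_1$ with $|\alpha'|<|\alpha|$. The equation gives $|\Pi\partial_1U|_{m-1}\lesssim|U|_m+|f|_m$. So, by (3.2), the energy $I_m(U)=\sum_{|\alpha|\le m}\int\mathcal AU_\alpha\cdot U_\alpha$ satisfies
$$\frac{d}{dt}I_m(U)=\pm\sum_{\alpha\text{ tangential}}\int_\Gamma\Pi U_\alpha\cdot U_\alpha+O(|U|_m^2+|f|_m^2). \tag{3.5}$$
When $\phi=0$ the boundary term vanishes, and we obtain the time-integrated bound for $|U|_m$.

For normal derivatives, split $U=U'+U''\in\operatorname{ran}\Pi\oplus\ker\Pi$. Put $\mathsf N_j=[f]_m+\sum_{i\le j}|\partial_1^iU|_{m-2i}$, and let $1\le j\le m/2$. Applying $\partial_1^{j-1}$ to (3.4) gives
$$|\partial_1^jU'|_{m-2j+1}\lesssim\mathsf N_{j-1}.$$
Next project (3.4) onto $\ker\Pi$ and apply $\partial_1^j$. Then $\partial_1^jU''$ solves a system (3.4) with $\Pi=0$. The $|\cdot|_{m-2j}$ norm of its source is
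$$\lesssim\mathsf N_{j-1}+|\partial_1^jU'|_{m-2j+1}+|\partial_1^jU''|_{m-2j}.$$
Apply (3.5) at order $m-2j$ and use induction on $j$. $\square$

For smooth $\phi$, solve (La)–(Lc) with $f^\pm=0$, and let $\mathcal T\phi$ be the left side of (Ld). By Lemma 4, for every $T$,
$$\|\mathcal T\phi\|_m\lesssim\|\phi\|_{m+4}. \tag{3.6}$$

## 4. Positivity of the boundary operator

**Lemma 5.** *There is a bounded linear map $R:L^2(\Omega^+)^3\to L^2(\Omega^-)$, commuting with tangential translations, such that for $\zeta\in H^1$*
$$R\zeta|_\Gamma=\zeta_1|_\Gamma,\qquad \|R\zeta\|_{H^1}\lesssim\|\zeta\|+\|\operatorname{div}\zeta\|+\|\zeta_1\|_{H^{1/2}(\Gamma)}.$$

*Proof.* Let $p\in H^1(\Omega^+)$ solve $\int(\nabla p\cdot\nabla\theta+p\theta)=\int\zeta\cdot\nabla\theta$ for all $\theta\in H^1$. Then $\|p\|_{H^1}\le\|\zeta\|$. Also $\Delta p-p=\operatorname{div}\zeta$, and $\partial_1p=\zeta_1$ on $\Gamma$. Put $R\zeta=(\partial_1p)(-y_1,y')$ and use $H^2$ regularity for the Neumann problem. $\square$

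The $L^2$ bound matters because it controls $\partial_tR\zeta$ by the kinetic energy, which controls no trace of $\partial_t\zeta$.

**Lemma 6.** *Fix $t$ and assume $\Sigma_L\ge c_0|k|$. Let $\phi\in H^\infty(\Gamma)$. Let $Q\in H^\infty(\Omega^+)$ and $\mathbf d,\mathbf b\in H^\infty(\Omega^-)$ be divergence free. On $\Gamma$ put $\varrho_+=Q_1-b\cdot\nabla\phi$ and $\varrho_-=\mathbf b_1-(\omega_3\partial_2-\omega_2\partial_3)\phi$. Then*
$$\int_{\Omega^+}K_+^{-1}Q\cdot Q+\int_{\Omega^-}\mathcal A_-^{-1}(\mathbf d,\mathbf b)\cdot(\mathbf d,\mathbf b)-2\int_\Gamma\omega_0\phi\,\mathbf d_1\ \ge\ \frac{c_0}2\|\phi\|_{H^{1/2}}^2-C\|(\phi,\varrho_+,\varrho_-)\|^2 .$$

*Proof.* For $|k|\ge1$ define, with coefficients evaluated on $\Gamma$,
$$\kappa_\pm=\frac{-(K_\pm k)_1\pm i\lambda^\pm}{(K_\pm)_{11}},\qquad \vartheta_+=\frac{b\cdot k}{\lambda^+},\qquad \vartheta_-=\frac{\varpi-\omega_0\varsigma}{\lambda^-}.$$
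Extend these symbols smoothly to $|k|\le1$, keeping $\pm\operatorname{Im}\kappa_\pm\gtrsim1$. With $\mathrm{Op}$ the standard quantization in $y'$, set
$$p_0=\mathrm{Op}(-i\vartheta_+e^{i\kappa_+y_1})\phi,\qquad p_1=\mathrm{Op}(\omega_0e^{i\kappa_-y_1})\phi,\qquad p_2=\mathrm{Op}(i\vartheta_-e^{i\kappa_-y_1})\phi .$$
Here $p_0$ lives on $\Omega^+$, and $p_1,p_2$ live on $\Omega^-$. Note that $p_1|_\Gamma=\omega_0\phi$.

For a positive matrix $K$ we have $K^{-1}Q\cdot Q\ge2\operatorname{Re}Q\cdot\bar z-Kz\cdot\bar z$. Use this with $z=\nabla p_0$ and with $z=(\nabla p_1,\nabla p_2)$, and apply the divergence theorem. The terms containing $\mathbf d_1$ cancel. So the left side of the lemma is at least
$$2\operatorname{Re}\int_\Gamma(\mathbf b_1\bar p_2-Q_1\bar p_0)-\int_{\Omega^+}K_+\nabla p_0\cdot\nabla\bar p_0-\int_{\Omega^-}\mathcal A_-(\nabla p_1,\nabla p_2)\cdot(\nabla\bar p_1,\nabla\bar p_2). \tag{4.1}$$

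The function $y_1^je^{i\kappa_\pm y_1}$ is a symbol in $(y',k)$ of order $-j-\frac12$, with values in $L^2(\mathbb R_\pm)$. We apply the symbolic calculus [8, §18.1], which holds for Hilbert space valued symbols. At a cost $O(\|\phi\|_{H^{1/2}}\|\phi\|)$, we may replace the coefficients by their values on $\Gamma$ and keep only principal symbols. Thus each integral in (4.1) becomes $\operatorname{Re}\langle\mathrm{Op}(s)\phi,\phi\rangle$, where $s$ is computed with frozen coefficients. The first integral has the further error $O(\|\varrho_\pm\|\|\phi\|)$.

With frozen coefficients, $e_\pm=e^{i(\kappa_\pm y_1+k\cdot y)}$ satisfies
$$\operatorname{div}(K_\pm\nabla e_\pm)=0,\qquad (K_\pm\nabla e_\pm)_1=\mp\lambda^\pm e_\pm .$$
The field $\beta\times\nabla e_-$ is divergence free, with first component $i\varsigma e_-$. Integrating by parts, we find that for $|k|\ge1$ the three symbols are
$$2\varpi\vartheta_-+2(b\cdot k)\vartheta_+,\qquad \lambda^+\vartheta_+^2,\qquad \lambda^-(\omega_0^2+\vartheta_-^2)+2\varsigma\omega_0\vartheta_- .$$
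The first minus the other two equals $\Sigma_L$. Gårding's inequality and Young's inequality finish the proof. Only a fixed finite number of symbol seminorms were used. $\square$

From now on, $\sum'$ denotes the sum over tangential $\alpha$ with $|\alpha|\le m$.

**Proposition 7.** *Let $m\ge0$, let $\phi$ be smooth, and let $(U,V)$ solve (La)–(Lc) with $f^\pm=0$. Put*
$$\mathsf E^2=|U|_m^2+|V|_m^2+\mathfrak s|\nabla'\phi|_m^2+{\sum}'\|\phi_\alpha\|_{H^{1/2}}^2 .$$
*There is a function $\mathcal E(t)$, comparable to $\mathsf E^2$, such that*
$$\frac{d\mathcal E}{dt}\le C\mathcal E+2{\sum}'\int_\Gamma(\mathcal T\phi)_\alpha\,\partial_t\phi_\alpha . \tag{4.2}$$

*Proof.* Define the lower-order quantity
$$\mathsf L^2=|U|_{m-1}^2+|V|_{m-1}^2+|\zeta|_m^2+\mathfrak s|\nabla'\phi|_{m-1}^2 .$$
Since $\partial_t\zeta=w$, we have $\mathsf L\lesssim\mathsf E$ and $\frac d{dt}\mathsf L^2\lesssim\mathsf E^2$. Call a function of $t$ *negligible* if it has the form $\frac d{dt}O(\mathsf{LE})+O(\mathsf E^2)$.

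Let $\psi=R\zeta$. Lemma 5 and (3.3) give, for tangential $\alpha$,
$$\|\psi_\alpha\|\lesssim\mathsf L,\qquad\|\nabla_{t,y}\psi_\alpha\|\lesssim\mathsf E,\qquad\text{and hence}\quad|\phi|_m^2\lesssim\mathsf{LE}. \tag{4.3}$$
Integrating (Lb) and (Lc) in time gives
$$\operatorname{div}\mathbf d=\operatorname{div}\mathbf b=0,\qquad \mathbf b_1|_\Gamma=\partial_2(\omega_3\phi)-\partial_3(\omega_2\phi). \tag{4.4}$$
Therefore
$$\partial_1\mathbf d_1=-\partial_2\mathbf d_2-\partial_3\mathbf d_3,\qquad \partial_1\mathbf h_2=\partial_2\mathbf h_1+\partial_t\mathbf d_3,\qquad \partial_1\mathbf h_3=\partial_3\mathbf h_1-\partial_t\mathbf d_2. \tag{4.5}$$
In particular, $|\nabla_{t,y}\mathbf j|_{m-1}\lesssim\mathsf E$.

*Step 1: the boundary flux.* Let $I=I_m(U)+I_m(V)$. By (3.5),
$$\tfrac12\frac{dI}{dt}={\sum}'\int_\Gamma\big(\dot q_\alpha\partial_t\phi_\alpha-(\mathbf e_\alpha\times\mathbf h_\alpha)_1\big)+O(\mathsf E^2).$$
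Insert (Lc), integrate by parts on $\Gamma$, and use $(\operatorname{curl}\mathbf h)_1=\partial_t\mathbf d_1$. This gives
$$\int_\Gamma(\mathbf e_\alpha\times\mathbf h_\alpha)_1=\int_\Gamma\mathbf j_\alpha\cdot\partial_t(\omega\phi)_\alpha-\frac d{dt}\int_\Gamma(\omega_0\phi)_\alpha(\mathbf d_1)_\alpha .$$
By the definition of $\mathcal T$, on $\Gamma$ we have
$$\begin{aligned}\dot q_\alpha\partial_t\phi_\alpha-\mathbf j_\alpha\cdot\partial_t(\omega\phi)_\alpha={}&\big(\mathcal T\phi+\mathfrak s\operatorname{div}'(G\nabla'\phi)\big)_\alpha\partial_t\phi_\alpha\\
&+\big([\mathcal Z^\alpha,\omega]\cdot\mathbf j-(\mathsf c\psi)_\alpha\big)\partial_t\psi_\alpha-\mathbf j_\alpha\cdot[\partial_t\mathcal Z^\alpha,\omega]\psi .\end{aligned}\tag{4.6}$$

*Step 2: the second line of (4.6) has a negligible integral.* Suppose that $\partial_1z=\sum_{i=0,2,3}Z_i\Theta^i$ in $\Omega^-$. Then
$$\int_\Gamma uz=\int_{\Omega^-}\Big(z\,\partial_1u-\sum_i\Theta^iZ_iu\Big)+\frac d{dt}\int_{\Omega^-}\Theta^0u .$$
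This is negligible if $\|z\|+\|\Theta\|+\|\nabla_{t,y}u\|\lesssim\mathsf E$ and $\|u\|\lesssim\mathsf L$. We apply it twice.

- Take $u=[\mathcal Z^\alpha,\omega]\cdot\mathbf j-(\mathsf c\psi)_\alpha$ and $z=\partial_t\psi_\alpha$, with $\Theta=(\partial_1\psi_\alpha,0,0)$.
- Take corresponding components of $u=[\partial_t\mathcal Z^\alpha,\omega]\psi$ and $z=\mathbf j_\alpha$, with $\Theta$ given by (4.5).

In both cases the required bounds follow from (3.2), (4.3) and (4.5).

The integral of the surface tension term in (4.6) equals
$$-\frac d{dt}\int_\Gamma\Big(\frac{\mathfrak s}2G\nabla'\phi_\alpha\cdot\nabla'\phi_\alpha+\mathfrak s[\mathcal Z^\alpha,G]\nabla'\phi\cdot\nabla'\phi_\alpha\Big)+O(\mathfrak s|\nabla'\phi|_m^2).$$
The commutator integral here is $O(\mathsf{LE})$. Consequently the quantity
$$\mathcal Q=I+{\sum}'\int_\Gamma\big(\mathfrak sG\nabla'\phi_\alpha\cdot\nabla'\phi_\alpha-2(\omega_0\phi)_\alpha(\mathbf d_1)_\alpha\big)$$
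satisfies
$$\frac d{dt}(\mathcal Q+\mathcal R)=2{\sum}'\int_\Gamma(\mathcal T\phi)_\alpha\partial_t\phi_\alpha+O(\mathsf E^2),\qquad \mathcal R=O(\mathsf{LE}). \tag{4.7}$$

*Step 3: coercivity.* Since $\mathbf d_\alpha$ is divergence free, $\|(\mathbf d_1)_\alpha\|_{H^{-1/2}(\Gamma)}\lesssim|V|_m$. Also $\|[\mathcal Z^\alpha,\omega]\phi\|_{H^1(\Gamma)}\lesssim|\phi|_m$. Hence, for some $c_1>0$,
$$\mathcal Q\ge c_1\mathsf E^2-C{\sum}'\|\phi_\alpha\|_{H^{1/2}}^2. \tag{4.8}$$
If $\mathfrak s\ge c_0$, then by (4.3) the last sum is at most $\sum'\|\phi_\alpha\|\|\phi_\alpha\|_{H^1}\lesssim\mathsf L^{1/2}\mathsf E^{3/2}$.

Suppose instead that $\Sigma_L\ge c_0|k|$. Put $Q=\operatorname{curl}(\zeta\times b)$. This field is divergence free. It equals $b\cdot\nabla\zeta-b\operatorname{div}\zeta$ up to a multiple of $\zeta$, and $Q_1|_\Gamma=\partial_2(b_2\phi)+\partial_3(b_3\phi)$. By (2.6), (3.2) and (3.3),
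$$\int\mathcal A_+U_\alpha\cdot U_\alpha\ge\int K_+^{-1}Q_\alpha\cdot Q_\alpha-C\mathsf{LE},\qquad \|\mathcal A_-V_\alpha-(\mathbf d_\alpha,\mathbf b_\alpha)\|\lesssim\mathsf L .$$
Apply Lemma 6 to $(\phi_\alpha,Q_\alpha,\mathbf d_\alpha,\mathbf b_\alpha)$. By (4.4) and the formula for $Q_1$, the remainders satisfy $\|\varrho_\pm\|\lesssim|\phi|_m$. Using (4.3), we get
$$\mathcal Q\ge\frac{c_0}2{\sum}'\|\phi_\alpha\|_{H^{1/2}}^2-C\mathsf L^{1/2}\mathsf E^{3/2}.$$
Add a large multiple of this inequality to (4.8).

In both cases Young's inequality gives $\mathcal Q+\mathcal R\ge c_2\mathsf E^2-C'\mathsf L^2$ with $c_2>0$. Take $\mathcal E=\mathcal Q+\mathcal R+C'\mathsf L^2$ and use (4.7). $\square$

## 5. Solvability of the linear problem

**Theorem 8.** *Let $T\le1$, and let the assumptions of Section 3 hold on $[0,T]$. Let $f=(f^+,f^-,g)$ be smooth and vanish for $t<0$. Then (L) has a unique smooth solution vanishing for $t<0$, and*
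$$\|U\|_m+\|V\|_m\lesssim\|f\|_{m+5}.$$

*Proof. The estimate.* Let $\phi$ be smooth and put $g_0=\mathcal T\phi$. For large $C$, the quantity
$$\tilde{\mathcal E}=\mathcal E-2{\sum}'\int_\Gamma(g_0)_\alpha\phi_\alpha+C|g_0|_m^2$$
is comparable to $\mathsf E^2+|g_0|_m^2$. By (4.2), $\frac d{dt}\tilde{\mathcal E}\lesssim\tilde{\mathcal E}+|g_0|_{m+1}^2$. Thus, for every $T$,
$$\|\phi\|_m\lesssim\|\mathcal T\phi\|_{m+1}. \tag{5.1}$$

Subtract from $(U,V)$ the solution of Lemma 4 with sources $f^\pm$ and $\phi=0$. Problem (L) becomes $\mathcal T\phi=g_0$, where $\|g_0\|_m\lesssim\|f\|_{m+2}$. Now (5.1) and Lemma 4 give uniqueness and the stated estimate. These use the coefficients only on $[0,T]$.

*Existence.* We may take $\Lambda=1$. Extend the independent coefficients smoothly to a slightly larger time interval. Then compose them with a smooth map of $\mathbb R$ into that interval which is the identity on $[0,T]$ and is constant near $\pm\infty$. The assumptions are pointwise in time, so they now hold on $\mathbb R$, with slightly worse constants. Extend $g_0$ smoothly, with support in $0\le t\le2$.

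We use Lions' lemma [9, Ch. III]. *Let $\mathcal D$ be a subspace of a Hilbert space $\mathscr H$. Let $B$ be a bilinear form on $\mathscr H\times\mathcal D$ that is continuous in its first argument and satisfies $B(\theta,\theta)\ge c\|\theta\|_{\mathscr H}^2$ on $\mathcal D$, with $c>0$. Then every $\mathscr H$-continuous linear functional on $\mathcal D$ equals $B(\phi,\cdot)$ for some $\phi\in\mathscr H$.*

Fix $m\ge5$ and a large $\varkappa$. Let $\mathcal D=C_c^\infty(\mathbb R\times\Gamma)$, and let $\mathscr H^m$ be its completion for $\|\cdot\|_m$ with $T=\infty$. By (3.6), $\mathcal T$ extends to a bounded map $\mathscr H^5\to\mathscr H^1$. By density, (3.6) with $m=1$ and (5.1) with $m=0$ hold on $\mathscr H^5$, for every $T$. With adjoints taken in $\mathscr H^0$, put
$$\mathcal M={\sum}'(Z^\alpha)^*Z^\alpha\partial_t,\qquad B(\phi,\theta)=\langle\mathcal T\phi,\mathcal M\theta\rangle_{\mathscr H^0}.$$
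Multiply (4.2) by $e^{-2\varkappa t}$ and integrate. For $\theta\in\mathcal D$ this gives
$$2B(\theta,\theta)\ge(2\varkappa-C)\int_{\mathbb R} e^{-2\varkappa t}\mathcal E\,dt\gtrsim\|\theta\|_m^2 .$$
The functional $\theta\mapsto\langle g_0,\mathcal M\theta\rangle$ is continuous on $\mathscr H^m$, because $g_0$ is smooth. So there is $\phi\in\mathscr H^m$ such that $\mathcal T\phi-g_0$ is orthogonal to $\mathcal M\mathcal D$.

After conjugation by $e^{\varkappa t}$, $\mathcal M$ is the Fourier multiplier
$$(\varkappa+i\tau){\sum}'|\varkappa+i\tau|^{2\alpha_0}k_2^{2\alpha_2}k_3^{2\alpha_3}.$$
This polynomial has modulus at least $\varkappa$. So $\mathcal M\mathcal D$ is dense in $\mathscr H^0$, and $\mathcal T\phi=g_0$.

By (5.1) with $T=0$, $\phi$ vanishes for $t<0$. For such functions the weights are equivalent on $t<T$, so the extensions of $\mathcal T$ for different $\varkappa$ agree there. By (5.1), the solutions obtained for different $m$ coincide on $t<T$. Hence $\phi$ is smooth, and Lemma 4 gives $U$ and $V$. $\square$

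## 6. Proof of Theorem 1

Let $T\le1$. For functions on $t<T$ that vanish for $t<0$, write $\|u\|_{(n)}$ for $\|u\|_{2n}$ with $\Lambda=1$ and $\varkappa=0$. All constants in this section are independent of $T$.

### 6.1 Smoothing operators

Operators of the following kind go back to [1].

**Lemma 9.** *There are linear operators $S_\theta$, $\theta\ge1$, which preserve vanishing for $t<0$ and satisfy*
$$\|S_\theta u\|_{(n+i)}\le C_{n,i}\theta^i\|u\|_{(n)},\qquad\|u-S_\theta u\|_{(n)}\le C_{n,i}\theta^{-i}\|u\|_{(n+i)} .$$
*Consequently the norms $\|\cdot\|_{(n)}$ satisfy the usual interpolation inequalities.*

*Proof.* We treat $\Omega^+$. The cases of $\Omega^-$ and $\Gamma$ are the same. Let
$$(Y_0,\dots,Y_4)=(-\theta^{-1/2}Z_0,\ \theta^{-1/2}Z_1,\ \theta^{-1/2}Z_2,\ \theta^{-1/2}Z_3,\ \theta^{-1}\partial_1).$$
For $0\le z\le\sqrt\theta$, the flow operators $e^{zY_j}$ are uniformly bounded in each $\|\cdot\|_m$. For $j\le3$ this holds because they commute with all $Z_i$ and the flows have bounded derivatives. For $j=4$, replace $Z_1^i$ by $\sigma^i\partial_1^i$, which gives an equivalent norm, and use that $\sigma$ is increasing.

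Take a Schwartz function $\varrho$ supported in $[0,\infty)$, with integral $1$ and all higher moments zero [5]. Put
$$S_\theta=S^0S^1S^2S^3S^4,\qquad S^j=\int\varrho(z)\chi(z/\sqrt\theta)e^{zY_j}dz .$$
The cutoff changes each moment by $O(\theta^{-\infty})$. Taylor's formula in $z$, to order $2i$ for $j\le3$ and to order $i$ for $j=4$, proves the second estimate for each factor. It follows for the product.

For the first estimate let $u_z=e^{z_0Y_0}\cdots e^{z_4Y_4}u$. Then $Y_ju_z=\partial_{z_j}u_z$ for $j\le3$. Also $Y_4u_z=c\,\partial_{z_4}u_z$, where $c$ is the Jacobian of the flow of $z_1Y_1$. Integrate by parts in $z$. Any product of the $Y_j$ applied to $S_\theta u$ then has the form $\int a(z,y_1)u_z\,dz$, where all derivatives of $a$ decrease rapidly in $z$, uniformly in $y_1$ and $\theta$. This proves the first estimate. Interpolation follows by optimizing in $\theta$. $\square$

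Let $\mathcal X$ be the space of smooth $u=(\eta,A)$ that vanish for $t<0$ and have $A_2=A_3=0$ on $\Gamma$. Let $\tilde S_\theta$ be $S_\theta$ followed by the projection $A\mapsto A-\chi(y_1)(0,A_2,A_3)|_\Gamma$. It maps $\mathcal X$ to $\mathcal X$ and satisfies Lemma 9 there, with one extra factor of $\theta$.

### 6.2 Tame estimates

The matrices $\ell_{vv}$ and $\partial\mathbf D/\partial\mathbf E|_{\mathbf B}=J(\nabla X)^{-1}(\nabla X)^{-T}$ are invertible. So the equations $\mathcal P=0$ and $\mathcal V=0$ determine all $u^{(j)}=\partial_t^ju|_{t=0}\in H^\infty$ recursively from the data. Each Sobolev norm of $u^{(j)}$ is controlled by a finite norm of the data.

The changes of variables in Section 2 apply to Taylor series in $t$. Compatibility therefore says that this series satisfies $\mathcal B=0$ and $A_2=A_3=0$ on $\Gamma$. Form the Borel sum
$$u^a=\sum_j\chi(t/\delta_j)\,u^{(j)}t^j/j! .$$
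Given $m_1$, take $\delta_j=1$ for $j\le m_1$. For $j>m_1$, take $\delta_j$ so small that the $j$-th term has $H^{j-1}$ norm at most $2^{-j}$. Then $\|u^a\|_{H^{m_1}}$ is controlled by a finite norm of the data.

For $u\in\mathcal X$ put $\Phi(u)=\mathcal F(u^a+u)$. It lies in $H^\infty$ because the equilibrium is a solution. It vanishes to infinite order at $t=0$, and we extend it by zero to $t<0$.

Let $d$ be a large absolute integer, let $\delta\le1$, and put $\mathcal O=\{u\in\mathcal X:\|u\|_{(4d)}\le\delta\}$. For small $T$ and all $u\in\mathcal O$, the state $u^a+u$ is admissible and its linearization satisfies (H), with a smaller $c_0$. Indeed, this holds at $t=0$ by Lemma 3, and the time derivatives of the coefficients are uniformly bounded.

Let $\Psi(u)f\in\mathcal X$ be given by Theorem 8 and (2.8). For $u$ and $u+w$ in $\mathcal O$, and $\dot u\in\mathcal X$, we claim that
$$\|\Phi(u)\|_{(n)}\le C_n(1+\|u\|_{(n+d)}),\qquad\|\Phi'(u)\dot u\|_{(0)}\le C\|\dot u\|_{(d)}, \tag{6.1}$$
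$$\|\Psi(u)f\|_{(n)}\le C_n\big(\|f\|_{(n+d)}+\|u\|_{(n+d)}\|f\|_{(0)}\big), \tag{6.2}$$
$$\|\Phi(u+w)-\Phi(u)-\Phi'(u)w\|_{(d)}\le C\|w\|_{(2d)}^2, \tag{6.3}$$
$$\|\Phi'(u)\Psi(u)f-f\|_{(0)}\le C\|\Phi(u)\|_{(d)}\|\Psi(u)f\|_{(d)}. \tag{6.4}$$
Each constant involves only finitely many norms of $u^a$ and of the data.

To prove (6.2), let $n'=n+5$, $\bar m=2n'$ and $d_0=d-5$. Define $\Lambda$ by $\Lambda^{2n'}=1+\|u\|_{(n'+d_0)}$. Interpolation gives $\|u\|_{(d_0+i)}\lesssim\Lambda^{2i}$ for $0\le i\le n'$. If $d$ is large compared with $r_0$, Sobolev embedding and the chain rule give (3.1) with $\mathsf K$ independent of $u$.

Formula (2.8) costs at most one trace and one derivative. So Theorem 8 gives, in the $\Lambda$-weighted norms,
$$\|\Psi(u)f\|_{(n)}\lesssim\|f\|_{2n+9}\lesssim\sum_{i\le n'}\Lambda^{2(n'-i)}\|f\|_{(i)}\lesssim\|f\|_{(n')}+\Lambda^{2n'}\|f\|_{(0)} .$$
This is (6.2).

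By (3.2), the same argument gives the bound (6.2) for the operator $\Phi'(u)$. Integrating along the segment from $0$ to $u$ gives (6.1). Taylor's formula and Sobolev embedding give (6.3). Finally, (6.4) follows from (2.7) and (2.5).

If $\Phi(u)=0$, the error in (2.7) vanishes. Uniqueness in Theorem 8 then gives $\Psi(u)\Phi'(u)=\mathrm{Id}$. For $u'=u+w\in\mathcal O$, estimates (6.2) and (6.3) and interpolation yield
$$\|w\|_{(0)}\le C\|\Phi(u')\|_{(d)}+C\|w\|_{(0)}\|w\|_{(4d)} .$$
We fix $\delta$ so small that the last term can be absorbed. Thus
$$u,u'\in\mathcal O,\quad\Phi(u)=0\quad\Longrightarrow\quad\|u'-u\|_{(0)}\le C\|\Phi(u')\|_{(d)}. \tag{6.5}$$

### 6.3 The iteration

We use a simple Nash–Moser scheme as in [14], allowing a quadratic error as in [7]. Let $\theta_0\ge2$, $\theta_{j+1}=\theta_j^{3/2}$ and $u_0=0$. Define
$$f_j=\Phi(u_j),\qquad w_j=-\Psi(u_j)f_j,\qquad u_{j+1}=u_j+\tilde S_{\theta_j}w_j .$$

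Suppose that $u_0,\dots,u_j\in\mathcal O$. By (6.1) and (6.2), $\|w_i\|_{(n)}\le C_n(1+\|u_i\|_{(n+2d)})$ for $i\le j$. So for $n\ge2d$,
$$1+\|u_{i+1}\|_{(n)}\le C_n\theta_i^{3d}(1+\|u_i\|_{(n)}).$$
We have $\prod_{i<j}\theta_i\le\theta_j^2$ and $C_n^j\le C_n'\theta_j^d$. Hence, for every $n$,
$$\|u_j\|_{(n)}+\|f_j\|_{(n)}+\|w_j\|_{(n)}\le C_n\theta_j^{7d}, \tag{6.6}$$
with constants independent of $j$ and $\theta_0$.

Suppose also that $\|f_j\|_{(0)}\le\theta_j^{-a}$, where $a\ge60d$. Interpolating with (6.6) at a sufficiently high index gives $\|f_j\|_{(n)}\le C_{n,a}\theta_j^{1-a}$ for each $n$. By (6.2),
$$\|w_j\|_{(n)}+\|\tilde S_{\theta_j}w_j\|_{(n)}\le C_{n,a}\theta_j^{7d-a}. \tag{6.7}$$
Here we used that $\|\tilde S_\theta w\|_{(n)}\lesssim\|w\|_{(n+1)}$. If $u_{j+1}\in\mathcal O$, write
$$f_{j+1}=\big[\Phi(u_{j+1})-\Phi(u_j)-\Phi'(u_j)\tilde S_{\theta_j}w_j\big]+\Phi'(u_j)(\tilde S_{\theta_j}w_j-w_j)+\big[f_j+\Phi'(u_j)w_j\big].$$
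By (6.3), (6.4) and (6.7), the two brackets are $O(\theta_j^{14d-2a})$ in $\|\cdot\|_{(0)}$. By Lemma 9 and (6.6) at a high index, so is the middle term. Since $a\ge60d$,
$$\|f_{j+1}\|_{(0)}\le C_a\theta_j^{-1}\theta_{j+1}^{-7a/6}. \tag{6.8}$$

Take $a=60d$. Choose $\theta_0\ge C_a$ so large that the right sides of (6.7) with $n=4d$ sum to at most $\delta$. Then choose $T$ so that $\|f_0\|_{(0)}\le C\sqrt T\le\theta_0^{-a}$. By induction, all $u_j$ lie in $\mathcal O$ and $\|f_j\|_{(0)}\le\theta_j^{-a}$.

By (6.8), if this bound holds for large $j$ with exponent $a$, it holds for large $j$ with exponent $7a/6$. Estimate (6.7) shows that $u_j$ converges in every norm. The limit $u\in\mathcal O$ is smooth and satisfies $\Phi(u)=0$. By Section 2, $u^a+u$ gives a solution of (1.1)–(1.3).

The choice of $T$ used only finitely many constants, with absolute indices. With $m_1$ and $m_0$ large enough, $T$ is therefore uniform on $\mathfrak D$. By (6.7), $u$ is bounded in $H^\infty$ whenever the data and $u^a$ are.

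### 6.4 Uniqueness and continuity

Two smooth solutions with the same data have the same Taylor series at $t=0$. For a short time both have the form $u^a+u$ with $u\in\mathcal X$. After shrinking the interval, both corrections lie in $\mathcal O$, and they coincide by (6.5). The constructed solution satisfies the hypotheses of the theorem at each time in $[0,T]$. So the argument can be restarted, and uniqueness holds on $[0,T]$.

Now let a sequence of pairs (data, $\mathfrak s$) converge in $\mathfrak D$. Use the same $L_0$ and $\delta_j$ for the whole sequence, so that $u_l^a\to u^a$ in $H^\infty$. The corrections $u_l\in\mathcal O$ are bounded in $H^\infty$ and solve $\Phi_l(u_l)=0$. Hence $\Phi(u_l)=\Phi(u_l)-\Phi_l(u_l)\to0$ in every norm. By (6.5) and interpolation, $u_l\to u$ in $H^\infty$. The return to Eulerian variables is continuous in $H^\infty$. This proves Theorem 1. $\square$

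## 7. Proof of Theorem 2

We drop the bars. As $\varepsilon\to0$, $\Sigma(k)$ tends to $(H\cdot k)^2+(h\cdot k)^2-E_1^2$, uniformly for unit tangent vectors $k$. The minimum of this limit is $E_*^2-E_1^2$. This proves (a).

For (b), rotate the $x'$-plane so that $H_2^2+h_2^2<E_1^2$. We seek a mode with interface $e^{\tau t+i(x_2-v_2t)}$, and we suppress this factor.

*Plasma.* Let $\xi$ be the displacement and $\Theta=\operatorname{div}\xi$. The perturbations $\dot v=\tau\xi$, $\dot\rho=-\rho\Theta$, $\dot S=0$ and $\dot H=iH_2\xi-H\Theta$ solve the linearized first line of (1.1). The momentum equation and the definition of $q$ become
$$(\rho\tau^2+H_2^2)\xi+iH_2H\Theta+\nabla\dot q=0,\qquad\dot q=-\rho p_\rho\Theta+H\cdot\dot H. \tag{7.1}$$
Put
$$l_+^2=1+\frac{\rho\tau^4}{(\rho p_\rho+|H|^2)\tau^2+p_\rho H_2^2},\qquad\dot q=\frac{\rho\tau^2+H_2^2}{l_+}e^{-l_+x_1},\qquad\Theta=-\frac{\Delta\dot q}{\rho\tau^2},$$
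and define $\xi$ by the first equation of (7.1). Taking the divergence of that equation gives $\operatorname{div}\xi=\Theta$. The definition of $l_+$ gives
$$\dot q=-(\rho p_\rho+|H|^2+p_\rho H_2^2/\tau^2)\Theta .$$
The scalar product of the first equation with $H$ then gives $H\cdot\xi=iH_2p_\rho\Theta/\tau^2$. The second equation of (7.1) follows. Also $\xi_1=1$ at $x_1=0$, so the kinematic condition and the condition on $H\cdot n$ hold.

*Vacuum.* Put $z=\varepsilon(\tau-iv_2)$, $l_-=\sqrt{1+z^2}$ and $s=zh_3-iE_1$. The fields
$$\dot E=(-is/l_-,\ s,\ -zh_2)\,e^{l_-x_1},\qquad\dot h=(ih_2,\ -l_-h_2,\ -zs/l_-)\,e^{l_-x_1}$$
solve (1.2) and the linearized electromagnetic boundary conditions.

The pressure balance $\dot q=h\cdot\dot h-E\cdot\dot E$ now reads
$$\mathscr D_\varepsilon(\tau):=\frac{\rho\tau^2+H_2^2}{l_+}+l_-h_2^2-\frac{(E_1+izh_3)^2}{l_-}=0 .$$
For real $\tau>0$ take $l_+>0$. Then $\mathscr D_0$ is real. It tends to $H_2^2+h_2^2-E_1^2<0$ as $\tau\to0$, and to $+\infty$ as $\tau\to\infty$. So it has a zero $\tau_0>0$.

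Near $\tau_0$ the functions $\mathscr D_\varepsilon$ are holomorphic and converge uniformly to $\mathscr D_0\not\equiv0$. By Hurwitz's theorem, for small $\varepsilon$ there is a zero $\tau$ of $\mathscr D_\varepsilon$ with $\operatorname{Re}\tau>0$ and $\operatorname{Re}l_\pm>0$. Put $\tau_*=\tau-iv_2$. For $\mathfrak s=0$ the linearized problem is invariant under $(t,x)\mapsto(jt,jx)$, once the interface amplitude is rescaled. This proves (b). $\square$

## References

1. S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. PDE* 14 (1989).
2. I. Bernstein, E. Frieman, M. Kruskal, R. Kulsrud, An energy principle for hydromagnetic stability problems, *Proc. Roy. Soc. A* 244 (1958).
3. D. Catania, M. D'Abbicco, P. Secchi, Stability of the linearized MHD-Maxwell free interface problem, arXiv:1309.3980.
4. S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary, *Front. Math. China* 2 (2007).
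5. A. Durán, The Stieltjes moments problem for rapidly decreasing functions, *Proc. AMS* 107 (1989).
6. O. Guès, Problème mixte hyperbolique quasi-linéaire caractéristique, *Comm. PDE* 15 (1990).
7. R. Hamilton, The inverse function theorem of Nash and Moser, *Bull. AMS* 7 (1982).
8. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
9. J.-L. Lions, *Équations différentielles opérationnelles et problèmes aux limites*, Springer, 1961.
10. N. Mandrik, Y. Trakhinin, Influence of vacuum electric field on the stability of a plasma-vacuum interface, arXiv:1305.5327.
11. A. Morando, P. Secchi, Y. Trakhinin, P. Trebeschi, Stability of an incompressible plasma-vacuum interface with displacement current in vacuum, arXiv:1911.02327.
12. W. Newcomb, Lagrangian and Hamiltonian methods in magnetohydrodynamics, *Nucl. Fusion Suppl.* 2 (1962).
13. J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, *Trans. AMS* 291 (1985).
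14. X. Saint Raymond, A simple Nash–Moser implicit function theorem, *Enseign. Math.* 35 (1989).
15. P. Secchi, Well-posedness of characteristic symmetric hyperbolic systems, *Arch. Rational Mech. Anal.* 134 (1996).
16. P. Secchi, Y. Trakhinin, Well-posedness of the plasma-vacuum interface problem, *Nonlinearity* 27 (2014).
17. P. Secchi, Y. Trakhinin, T. Wang, Stability and existence of relativistic plasma–vacuum interfaces, arXiv:2604.26864.
18. Y. Trakhinin, Stability of relativistic plasma-vacuum interfaces, arXiv:1006.1089.
19. Y. Trakhinin, On violent instability of a plasma-vacuum interface for an incompressible plasma flow and a nonzero displacement current in vacuum, arXiv:1812.08675.
20. Y. Trakhinin, Stabilizing effect of surface tension for the linearized MHD–Maxwell free interface problem, arXiv:2409.14758.
21. Y. Trakhinin, T. Wang, Well-posedness for moving interfaces with surface tension in ideal compressible MHD, arXiv:2205.00422.
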